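# A Short Hardness Proof for Multistage Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multistage Vertex Cover, each graph of a given sequence must be covered with at most $k$ vertices, and consecutive covers may differ in at most $\ell$ vertices. Fluschnik, Niedermeier, Rohm, and Zschoche proved that this problem is in XP and W[1]-hard when parameterized by $k$. We give a short proof of their theorem. We cut a standard Vertex Cover instance into layers. One direction of the reduction slides a two-vertex window along a vertex cover, and the other counts the vertices that a solution ever uses. The proof yields W[2]-hardness for $\ell=2$ and layers that are forests with at most five edges. A variation gives W[2]-hardness for one-edge layers, a case that Fluschnik et al. left open.

## 1 Introduction

Vertex Cover is fixed-parameter tractable with respect to the solution size. This presumably ceases to be true when the edges change over time and the cover can follow them only slowly. The following problem, introduced by Fluschnik et al. [6], captures this situation.

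> **Multistage Vertex Cover**
>
> **Input:** Graphs $\mathcal G=(G_1,\dots,G_\tau)$ on a common vertex set $V$, and integers $k\ge1$ and $\ell\ge0$.
>
> **Question:** Are there sets $S_1,\dots,S_\tau\subseteq V$ such that
>
> (i) each $S_t$ is a vertex cover of $G_t$ with $|S_t|\le k$, and
>
> (ii) $|S_t\triangle S_{t+1}|\le\ell$ for all $t<\tau$?

The main theorem of [6] states that this problem, parameterized by $k$, is in XP and W[1]-hard. We reprove it without using any result of [6].

**Related Work.** The only earlier proof that we know is the original one [6, Section 5]. It reduces from Clique by repeating a gadget over quadratically many phases in the clique size. Exchange arguments first bring a solution into a "smooth" and "one-centered" form. An invariant, checked over all types of exchange, then extracts a clique from a suitable phase. Heeger et al. [8] prove W[1]-hardness for a different problem, in which the total number of changes is bounded.

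Both of our ingredients have precedents. Our static gadget, a chain of triangles, arises by splitting a long clause into 3-clauses and applying the textbook reduction to Vertex Cover [7]. Gadgets of this kind are used by Lokshtanov et al. [10] and Cygan et al. [3]. Closest to ours are the *triangle paths* with which Hegerfeld and Kratsch [9, Section 7] reduce Hitting Set to Vertex Cover, and Lemmas 4.4 and 4.6 are versions of known properties of these gadgets. The idea of counting the union of all covers appears in [6, Section 4], in the NP-hardness proof for one-edge layers.

**Our Contributions.** We distribute the edges of the chains over time so that the count of the union becomes tight. The backward direction then concerns only a single vertex cover of a static graph, and needs no normal form, repetition, or invariant. Table 1 compares the results.

| | Hardness | Cover size | $\ell$ | Layers |
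|---|---|---|---|---|
| Fluschnik et al. [6] | W[1] | $k^2+1$ | 2 | forests with $O(k^4)$ edges |
| Proposition 4.3 | W[2] | $k+2$ | 2 | forests with at most 5 edges |
| Theorem 5.1 | W[2] | $16k+16$ | 1 | one edge |

*Table 1. The reductions. Here, $k$ is the parameter of the problem reduced from.*

**Outline.** Section 2 fixes notation, and Section 3 contains the counting bound. The main theorem is proved in Section 4. Section 5 extends the hardness to one-edge layers and is not needed for the main theorem.

## 2 Preliminaries

**Temporal Graphs.** We call $\mathcal G$ a *temporal graph* and $G_1,\dots,G_\tau$ its *layers*. The union of the layers is the *underlying graph*. A sequence satisfying (i) and (ii) is a *solution*. We write $uv$ for the edge $\{u,v\}$.

**Parameterized Complexity Theory.** We use standard notions [2] and reduce from the following problem.

> **Hitting Set**
>
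> **Input:** A family $\mathcal F$ of nonempty subsets of a finite set $U$, and an integer $k\ge1$.
>
> **Question:** Is there a set $X\subseteq U$ with $|X|\le k$ that intersects every $F\in\mathcal F$?

Hitting Set parameterized by $k$ is W[2]-hard, and hence W[1]-hard [4; 2, Chapter 13].

Let $h(\mathcal F)$ be the minimum size of a hitting set. We assume $|\mathcal F|\ge2$, as other instances are trivial. We also assume $|F|\ge3$ for all $F\in\mathcal F$. To achieve this, add two new private elements to each set. This preserves $h(\mathcal F)$, since in a hitting set a new element can be replaced by any old element of its set.

## 3 A Basic Observation

A slowly changing cover cannot visit many vertices.

**Observation 3.1.** *If $(S_1,\dots,S_\tau)$ is a solution to $(\mathcal G,k,\ell)$, then $W=\bigcup_t S_t$ is a vertex cover of the underlying graph, and $|W|\le k+\ell(\tau-1)/2$.*

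*Proof.* Every edge of every layer is covered by $W$. Put $S_0=S_{\tau+1}=\emptyset$. Along $S_0,\dots,S_{\tau+1}$, each vertex of $W$ enters at least once and leaves at least once. Thus
$$2|W|\le\sum_{t=0}^{\tau}|S_t\triangle S_{t+1}|\le 2k+\ell(\tau-1).\qquad\square$$

## 4 Parameter Vertex Cover Size

We prove the theorem of Fluschnik et al. in the following stronger form.

**Theorem 4.1.** *With respect to $k$, Multistage Vertex Cover lies in XP and is W[2]-hard. The hardness holds even if $\ell=2$ and every layer is a forest with at most five edges.*

### 4.1 XP-Algorithm

The algorithm is essentially that of [6], phrased as a dynamic program.

**Proposition 4.2.** *Multistage Vertex Cover on $n\ge2$ vertices is solvable in $O(\tau\cdot n^{2k+1})$ time.*

*Proof.* Let $\mathcal C_t$ be the family of vertex covers of $G_t$ of size at most $k$. Compute $\mathcal R_1=\mathcal C_1$ and
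$$\mathcal R_{t+1}=\{S\in\mathcal C_{t+1} : |S\triangle S'|\le\ell\text{ for some }S'\in\mathcal R_t\}.$$
By induction, $\mathcal R_t$ consists of the last sets of the solutions for the first $t$ layers. We accept if and only if $\mathcal R_\tau\neq\emptyset$. There are at most $2n^k$ sets of size at most $k$. For each layer, we spend $O(n^2)$ time per set and $O(n)$ time per pair of sets. $\square$

### 4.2 Fixed-parameter Intractability

**Proposition 4.3.** *From an instance $(U,\mathcal F,k)$ of Hitting Set, one can compute in polynomial time an equivalent instance $(\mathcal G,k+2,2)$ of Multistage Vertex Cover in which every layer is a forest with at most five edges.*

We build a static graph $H$ (see Figure 1) and then cut it into layers.

**Construction 1.** *The graph $H$.* Start with the vertex set $U$. For each $F\in\mathcal F$, add $|F|-2$ disjoint new triangles, called the *chain* of $F$. Number all triangles $T_1,\dots,T_N$, chain after chain, and write $T_i=\{a_i,b_i,c_i\}$. Whenever $T_i$ and $T_{i+1}$ belong to the same chain, add the *link* $c_ia_{i+1}$.

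The chain of $F$ has $|F|-3$ links, so exactly $3(|F|-2)-2(|F|-3)=|F|$ of its vertices lie on no link. Call these its *ports*, and join them to the elements of $F$ by a perfect matching.

*The layers.* The temporal graph $\mathcal G$ has vertex set $V(H)$ and $\tau=2N-1$ layers.

1. For $1\le i<N$, layer $G_{2i}$ consists of $b_ic_i$, $a_{i+1}b_{i+1}$, and the link $c_ia_{i+1}$ if it exists.
2. For $1\le i\le N$, layer $G_{2i-1}$ consists of the edges of $H$ that meet $T_i$ and lie in no even layer.

The underlying graph of $\mathcal G$ is $H$. $\blacklozenge$

```
            u2             [u3]             u4
            |               |               |
           [b1]             b2             [b3]
           /  \            /  \            /  \
 u1 --- [a1]---c1 ----- [a2]--[c2] ----- a3---[c3] --- u5
```

*Figure 1. The chain of $F=\{u_1,\dots,u_5\}$, with a vertex cover in brackets. The corresponding solution keeps $u_3$ throughout and holds, in turn, $\{a_1,b_1\}$, $\{b_1,a_2\}$, $\{a_2,c_2\}$, $\{c_2,b_3\}$, and $\{b_3,c_3\}$.*

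#### 4.2.1 Forward Direction

**Lemma 4.4.** *For every hitting set $X$, there is a set $Y$ consisting of exactly two vertices of each $T_i$ such that $X\cup Y$ is a vertex cover of $H$.*

*Proof.* In each chain, choose a port $q$ that is matched to an element of $X$, say $q\in T_j$. From this chain discard $q$, every $c_i$ with $i<j$, and every $a_i$ with $i>j$. Let $Y$ consist of the remaining vertices of all chains.

Every triangle keeps two vertices, so its edges are covered. A link $c_ia_{i+1}$ is covered by $a_{i+1}$ if $i<j$, and by $c_i$ if $i\ge j$. The only discarded port of the chain is $q$, and its matching edge is covered by $X$. $\square$

**Lemma 4.5.** *If $h(\mathcal F)\le k$, then $(\mathcal G,k+2,2)$ is a yes-instance.*

*Proof.* Take a hitting set $X$ with $|X|\le k$, and take $Y$ from Lemma 4.4. List $Y$ as $y_1,\dots,y_{2N}$, following the order $a_1,b_1,c_1,a_2,\dots,c_N$. Set
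$$S_t=X\cup\{y_t,y_{t+1}\}\qquad(1\le t\le 2N-1).$$
Then $|S_t|\le k+2$ and $|S_t\triangle S_{t+1}|=2$.

The edges of $G_{2i-1}$ lie within $U\cup T_i$. They are therefore covered by $(X\cup Y)\cap(U\cup T_i)=S_{2i-1}$.

In $G_{2i}$, the edge $b_ic_i$ is covered by $y_{2i}$, the later of the two vertices kept in $T_i$. Likewise, $a_{i+1}b_{i+1}$ is covered by $y_{2i+1}$. If the link $c_ia_{i+1}$ exists, then $Y$ contains one of its ends, so $y_{2i}=c_i$ or $y_{2i+1}=a_{i+1}$. Hence $S_{2i}$ covers $G_{2i}$. $\square$

#### 4.2.2 Backward Direction

**Lemma 4.6.** *Every vertex cover $W$ of $H$ satisfies $|W|\ge 2N+h(\mathcal F)$.*

*Proof.* The set $W$ contains at least two vertices of each triangle. Suppose that $W\cap F=\emptyset$ for some $F\in\mathcal F$. Then $W$ contains all ports of the chain of $F$, as well as an end of each of its $|F|-3$ links. So $W$ omits at most $|F|-3$ vertices of this chain, and one of its $|F|-2$ triangles lies entirely in $W$.

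Hence, if $W$ misses exactly $d$ sets of $\mathcal F$, then $|W|\ge 2N+d+|W\cap U|$. Adding one element of each missed set to $W\cap U$ gives a hitting set, so $d+|W\cap U|\ge h(\mathcal F)$. $\square$

#### 4.2.3 Proof of Proposition 4.3 and Two Corollaries

*Proof of Proposition 4.3.* Construction 1 takes polynomial time. If $h(\mathcal F)\le k$, then Lemma 4.5 gives a solution. Conversely, let $W$ be the union of the sets of a solution. By Lemma 4.6 and Observation 3.1,
$$2N+h(\mathcal F)\le|W|\le(k+2)+(2N-2),$$
and so $h(\mathcal F)\le k$.

The edges of an even layer lie on a path of length three. The edges of an odd layer lie in a triangle with three pendant edges. Since $N\ge2$, at least one edge of that triangle was placed in an even layer instead. Thus every layer is a forest with at most five edges. $\square$

Propositions 4.2 and 4.3 together prove Theorem 4.1. As the layers have constantly many edges, we also recover the hardness in [6] for the parameter $\max_t|E(G_t)|$. The result for trees follows by the padding used in [6].

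**Corollary 4.7.** *The problem remains W[2]-hard with respect to $k$ if $\ell=2$ and all layers are trees.*

*Proof.* Add a vertex $z$ and $k+4$ further vertices to the instance of Proposition 4.3. In each layer, join $z$ to one vertex of every other connected component, so that the layer becomes a tree. Raise the cover size to $k+3$.

Adding $z$ to all sets of an old solution gives a new solution. Conversely, $z$ has degree greater than $k+3$ in every layer, so it belongs to all sets of a new solution. Restricting these sets to $V(H)$ gives an old solution. $\square$

Under the Exponential Time Hypothesis (ETH), no algorithm solves Hitting Set instances $I$ in $f(k)\cdot|I|^{o(k)}$ time for a computable function $f$ [1]. Our reduction raises the parameter by only two, so the exponent in Proposition 4.2 is of the right order.

**Corollary 4.8.** *Under the ETH, Multistage Vertex Cover cannot be solved in $f(k)\cdot(n+\tau)^{o(k)}$ time for any computable function $f$.*

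## 5 Hardness for One-Edge Layers

Fluschnik et al. [6] ask whether the problem is fixed-parameter tractable with respect to $k$ when each layer has a single edge. The same argument with a wider window shows that it is not, unless FPT = W[2]. We absorb the resulting slack in Observation 3.1 by taking copies of the input.

**Theorem 5.1.** *Multistage Vertex Cover is W[2]-hard with respect to $k$, even if $\ell=1$ and every layer has exactly one edge.*

*Proof.* Let $(U,\mathcal F,k)$ be an instance of Hitting Set. Let $\mathcal F'$ consist of 16 copies of $\mathcal F$ on disjoint universes, so that $h(\mathcal F')=16h(\mathcal F)$. Build the graph $H$ of Construction 1 for $\mathcal F'$, and add $2N$ disjoint *dummy edges* on new vertices, two for each triangle.

For each $i$, the layers $8i-7,\dots,8i$ contain, one per layer, the six edges of $H$ that meet $T_i$ and the two dummy edges of $T_i$. Thus $\tau=8N$. Set $k'=16k+16$ and $\ell=1$. We show that $h(\mathcal F)\le k$ if and only if this instance has a solution.

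$(\Rightarrow)$ Take a hitting set $X$ of $\mathcal F'$ with $|X|\le16k$, and take $Y$ from Lemma 4.4. Let $y_{4i-3},\dots,y_{4i}$ be the two vertices of $Y\cap T_i$ and one end of each dummy edge of $T_i$. Set
$$S_t=X\cup\{y_s : 1\le s\le4N,\ |2s-t|\le15\}.$$
Then $|S_t|\le k'$. From $t$ to $t+1$, the membership of $y_s$ changes only if $2s\in\{t-15,t+16\}$. Only one of these two numbers is even, so $|S_t\triangle S_{t+1}|\le1$.

For $8i-7\le t\le8i$, the edge of $G_t$ is covered by $X$ or by some $y_s$ with $4i-7\le s\le4i+4$. In the latter case $-14\le2s-t\le15$, so $y_s\in S_t$.

$(\Leftarrow)$ The union $W$ of the sets of a solution covers $H$ and the $2N$ dummy edges. By Lemma 4.6 and Observation 3.1,
$$4N+16h(\mathcal F)\le|W|\le k'+\frac{8N-1}{2}<4N+16(k+1).$$
Hence $h(\mathcal F)\le k$. $\square$

## 6 Conclusion

The hardness of Multistage Vertex Cover comes down to one count: the limit on changes bounds the size of a vertex cover of the underlying graph. That cover is large, but apart from the hitting set, only two of its vertices are needed at any time. We have not determined the exact parameterized complexity of the problem. In particular, we leave open whether it is W[$t$]-hard for every $t$, or even complete for the class now called XNLP [5].
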